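# The full gluing property is equiconsistent with a strong cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Poveda conjectured that a strong cardinal suffices to force a measurable cardinal with the $\lambda$-gluing property for every $\lambda$. We prove this conjecture, which determines the consistency strength of the full gluing property. We also show that the $\kappa^{++}$-gluing property and the $(2^\kappa)^+$-directedness of the Rudin–Keisler order are each equiconsistent with $o(\kappa)=\kappa^{++}$.

## 1. Introduction

Throughout, $\kappa$ is measurable. A *measure* is a $\kappa$-complete ultrafilter, and $\mathfrak U$ is the set of nonprincipal measures on $\kappa$. An *embedding* is a definable elementary $j:V\to M$ with $M$ transitive, $\operatorname{crit}(j)=\kappa$ and ${}^\kappa M\subseteq M$. A *seed* for a measure $W$ is an element of $\bigcap_{A\in W}j(A)$.

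An embedding *glues* a sequence $\langle U_\xi:\xi<\delta\rangle$ from $\mathfrak U$ if it has a strictly increasing sequence of seeds for these measures. For an ordinal $\delta$, $\kappa$ has the *$\delta$-gluing property* ($\delta$-GP) if every such sequence is glued by some embedding. It has the *full gluing property* if this holds for all $\delta$.

The Rudin–Keisler (RK) order is *$\lambda$-directed* if every subset of $\mathfrak U$ of size less than $\lambda$ has an upper bound in $\mathfrak U$. The largest possible value of $\lambda$ is $(2^\kappa)^+$.

### Previous results

- Hayut and Poveda [HP1] forced the $\omega$-GP from a strong cardinal, and proved it equiconsistent with $o(\kappa)=\omega_1$.
- In [HP2] they extended this to the $\lambda$-GP and to $\lambda^+$-directedness for $\lambda\le\kappa$. For regular $\lambda<\kappa$ the strength is $o(\kappa)=\lambda^+$.
- Beyond $\kappa$, the known upper bounds were compactness hypotheses, far stronger than a strong cardinal. Kunen and Comfort–Negrepontis obtained $(2^\kappa)^+$-directedness from $\kappa$-compactness (see [HP2, §1]). The full gluing property was obtained from strong compactness, or from embeddings $H(\kappa^{++})\to H(\lambda^{++})$ with arbitrarily large targets [HP1, §4].
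- Full gluing implies that $\kappa$ is *tall*: there are embeddings with $j(\kappa)$ arbitrarily large. Tall and strong cardinals are equiconsistent, by work of Gitik [G93]; see [Ha].

Hayut and Poveda ask for the strength of the $\lambda$-GP for $\lambda\ge\kappa$, and conjecture that a strong cardinal suffices for all $\lambda$ at once [HP1, §8].

### New results

**Theorem A.** Assume GCH and let $\kappa$ be strong. There is a set-generic extension, preserving cardinals and GCH at and above $\kappa$, in which:

1. $\kappa$ is strong;
2. $\kappa$ has the full gluing property;
3. the RK order on $\mathfrak U$ is $(2^\kappa)^+$-directed.

Hence the existence of a cardinal with the full gluing property is equiconsistent with the existence of a strong cardinal.

**Theorem B.** The existence of a measurable $\kappa$ with any one of the following properties is equiconsistent with the existence of one with any other.

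1. $o(\kappa)=\kappa^{++}$.
2. $\kappa$ has the $\kappa^{++}$-GP.
3. $\kappa$ has the $(\kappa^+\cdot\omega)$-GP (ordinal product).
4. The RK order on $\mathfrak U$ is $\kappa^{++}$-directed.
5. The RK order on $\mathfrak U$ is $(2^\kappa)^+$-directed.

**Theorem C.** Suppose that no inner model satisfies $\exists\alpha\,(o(\alpha)=\alpha^{++})$, and let $K$ be the core model.

1. No measurable $\kappa$ has the $(\kappa^+\cdot\omega)$-GP.
2. If $\kappa$ has the $\delta$-GP for all $\delta<\kappa$, then $K\models o(\kappa)\ge\kappa^+$.

The Main Theorem of [HP2] has a parenthetical clause pairing $\kappa^+$-directedness with $o(\kappa)=\kappa$. Theorem C(2) and Lemma 2.3 show that $o(\kappa)=\kappa^+$ is necessary there. Our proofs do not depend on [HP2]. For the $\kappa$-GP and the $\kappa^+$-GP, our results give the bounds $o(\kappa)=\kappa^+$ and $o(\kappa)=\kappa^{++}$, but not the exact strength.

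### Method and credits

We glue measures by building a *tower*. At each limit stage, whatever its cofinality, the tower built so far defines a Prikry-type forcing. A preparatory iteration that anticipates this forcing supplies the next level.

Towers alone do not reach the length needed for full gluing. We therefore build a longer tower in an auxiliary Cohen extension and pull the result back through a $\kappa$-complete ultrafilter on the Cohen algebra. Tallness then stretches it to every length.

The tower forcing descends from Gitik's forcing in [G86] and the gluing forcings of [HP1, HP2]. Lemmas 4.2 and 6.1 follow Gitik and Shelah [GS]. Forcing with the ultrapower image of Cohen forcing, and altering Cohen generics, are ideas of Woodin (see [Cu]). Section 7 develops [HP1, §7] and Mitchell's method of recovering measures from indiscernibles.

### Conventions

Stronger conditions are smaller, and forcings may be preorders. An order is *$\alpha$-closed* if decreasing sequences of length less than $\alpha$ have lower bounds. We call $(Q,\le,\le^*)$ *$\alpha$-Prikry* if $\le^*$ is an $\alpha$-closed suborder of $\le$ and every condition has a $\le^*$-extension deciding any given statement.

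For an inner model $V_0$, a *$V_0$-measure* on $Z\in V_0$ is an ultrafilter on $\mathcal P(Z)^{V_0}$ closed under intersections of sequences in $V_0$ of length less than $\kappa$. It need not belong to $V_0$.

## 2. Three reductions

A *$\delta$-system* is a family $\langle W_a:a\in[\delta]^{<\kappa}\rangle$ such that:

- $W_a$ is a measure on ${}^a\kappa$ concentrating on strictly increasing functions;
- restriction projects $W_b$ to $W_a$ whenever $a\subseteq b$.

Its *marginals* are the measures $W_{\{\xi\}}$, viewed as measures on $\kappa$.

**Lemma 2.1.** If $\delta>0$ and a $\delta$-system has marginals $U_\xi\in\mathfrak U$, then some embedding glues $\langle U_\xi:\xi<\delta\rangle$.

*Proof.* Let $j:V\to M$ be the direct limit of the ultrapowers by the $W_a$. Any fewer than $\kappa$ elements of $M$ come from a single ultrapower. Thus $M$ is well-founded and closed under sequences of length less than $\kappa$, and $j$ is the identity below $\kappa$. The ordinals $\eta_\xi$ represented by $s\mapsto s(\xi)$ are increasing seeds for the $U_\xi$. In particular $j(\kappa)>\kappa$.

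Let $i:V\to N$ be the ultrapower by a member of $\mathfrak U$. In $N$, the class $i(M)$ is closed under sequences of length less than $i(\kappa)$. Since ${}^\kappa N\subseteq N$, it is closed under $\kappa$-sequences in $V$. So $i\circ j:V\to i(M)$ is an embedding, with seeds $i(\eta_\xi)$. ∎

**Lemma 2.2.** Suppose that $\kappa$ is tall, $|\mathfrak U|\le\theta$, and $\kappa$ has the $(\theta\cdot\kappa)$-GP. Then $\kappa$ has the full gluing property.

*Proof.* List $\mathfrak U$ as $\langle D_\xi:\xi<\theta\rangle$, allowing repetitions. Let $e:V\to N$ glue $\kappa$ consecutive copies of this list. Write $\eta(\alpha,\xi)$ for the seed of $D_\xi$ in copy $\alpha$.

Given a sequence $\langle D_{\xi_\alpha}:\alpha<\delta\rangle$, choose an embedding $j:V\to M$ with $j(\kappa)>\delta$. Consider $j(e):M\to j(N)$. The class $j(N)$ is closed under $\kappa$-sequences in $M$, hence in $V$. So $j(e)\circ j$ is an embedding.

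By elementarity, the ordinals $j(\eta)(\alpha,j(\xi_\alpha))$ increase with $\alpha$ and are seeds for $j(D_{\xi_\alpha})$ with respect to $j(e)$. They are therefore seeds for $D_{\xi_\alpha}$ with respect to $j(e)\circ j$. ∎

The next fact is in [HP2]. We include a proof.

**Lemma 2.3.** If the RK order is $\lambda$-directed, then $\kappa$ has the $\delta$-GP for every $\delta<\lambda$.

*Proof.* We show by induction on $\delta$ that $\langle U_\xi:\xi<\delta\rangle$ is glued by the ultrapower by some member of $\mathfrak U$. If $W$ works for the first $\gamma$ terms, then a copy of $W\otimes U_\gamma$ works for the first $\gamma+1$.

For limit $\delta$, choose $W$ RK-above witnesses for all proper initial segments. Then $j_W$ glues every proper initial segment. Recursively let $\eta_\xi$ be the least seed for $U_\xi$ above all earlier $\eta_{\xi'}$. By induction, $\eta_\xi$ exists and is at most the $\xi$-th term of any increasing sequence of seeds for an initial segment of length greater than $\xi$. ∎

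## 3. Towers

**Definition 3.1.** A *tower of height $\beta$* consists of the following data.

- Pairwise disjoint nonempty sets $X_\alpha$, for $\alpha<\beta$, each of size at most $\kappa$, with $X_0=\{x_0\}$. We put $X=\bigcup_\alpha X_\alpha$, and $\operatorname{lev}(x)=\alpha$ for $x\in X_\alpha$.
- A measure $\mathfrak m_\gamma(x)$ on $X_\gamma$ whenever $\operatorname{lev}(x)<\gamma<\beta$.
- A label $t_x:\operatorname{lev}(x)\to\kappa$ for each $x\in X$.

We require two conditions.

**(T1)** If $\operatorname{lev}(x)<\gamma<\varepsilon<\beta$ and $A\subseteq X_\varepsilon$, then
$$A\in\mathfrak m_\varepsilon(x)\iff\{w\in X_\gamma:A\in\mathfrak m_\varepsilon(w)\}\in\mathfrak m_\gamma(x).$$

**(T2)** If $\xi<\operatorname{lev}(x)<\gamma<\beta$, then $\{w\in X_\gamma:t_w(\xi)=t_x(\xi)\}\in\mathfrak m_\gamma(x)$.

The tower can be *capped* if it extends to a tower of height $\beta+1$.

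Fix a tower $\mathcal X$ of limit height $\beta$. Call $O\subseteq X$ *open* if $O\cap X_\gamma\in\mathfrak m_\gamma(x)$ whenever $x\in O$ and $\operatorname{lev}(x)<\gamma<\beta$. Open sets are closed under unions and under intersections of size less than $\kappa$.

Let $Q(\mathcal X)$ consist of the pairs $(x,O)$ with $O$ open and $x\in O$. Put $(x',O')\le(x,O)$ if $O'\subseteq O$, and $(x',O')\le^*(x,O)$ if also $x'=x$. Two conditions are compatible exactly when their open sets meet.

For fixed $\xi<\beta$, the sets
$$O_{\xi,\rho}=\{x:\operatorname{lev}(x)>\xi,\ t_x(\xi)=\rho\}\qquad(\rho<\kappa)$$
are pairwise disjoint, and they are open by (T2). Their union meets every nonempty open set. So there is a name $\dot y$ for a function from $\beta$ to $\kappa$ such that every condition $(x,O_{\xi,\rho})$ forces $\dot y(\xi)=\rho$.

**Lemma 3.2.**

(a) $Q(\mathcal X)$ is $\kappa$-Prikry.

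(b) Let $V_0$ be an inner model of ZFC containing $\mathcal X$ and all subsets of each level. If $g$ is $Q(\mathcal X)$-generic over $V$, then $g\cap V_0$ is $Q(\mathcal X)^{V_0}$-generic over $V_0$, and $\dot y^g\in V_0[g\cap V_0]$.

*Proof.* For open $O$, put
$$O^+=\{x:\exists\gamma>\operatorname{lev}(x)\ \ O\cap X_\gamma\in\mathfrak m_\gamma(x)\}.$$
Then $O\subseteq O^+$, and every open set meeting $O^+$ meets $O$.

The set $O^+$ is open. To see this, let $\gamma$ witness $x\in O^+$, and let $\varepsilon>\operatorname{lev}(x)$. If $\varepsilon\ge\gamma$, then $O\cap X_\varepsilon\in\mathfrak m_\varepsilon(x)$, by (T1) and the openness of $O$. If $\varepsilon<\gamma$, then (T1) says that $\gamma$ witnesses $w\in O^+$ for $\mathfrak m_\varepsilon(x)$-almost every $w$.

Iterate $O\mapsto O^+$, taking unions at limits, until it reaches a fixed point $\overline O$. Then $\overline O$ is open, and every open set meeting it meets $O$. Its complement is also open, since $\overline O^{\,+}=\overline O$ and each $\mathfrak m_\gamma(x)$ is an ultrafilter.

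(a) The order $\le^*$ is clearly $\kappa$-closed. Given a statement $\varphi$, let $O_\varphi$ be the union of the open sets of all conditions forcing $\varphi$. Let $(x,O)$ be a condition. If $x\in\overline{O_\varphi}$, then every extension of $(x,O\cap\overline{O_\varphi})$ is compatible with a condition forcing $\varphi$, so this condition forces $\varphi$. Otherwise $(x,O\setminus\overline{O_\varphi})$ forces $\neg\varphi$.

(b) A set of conditions is predense exactly when the union $O$ of its open sets satisfies $\overline O=X$. Openness and the construction of $\overline O$ are absolute to $V_0$. So the dense subsets of $Q(\mathcal X)^{V_0}$ in $V_0$ are predense in $Q(\mathcal X)$, and the filter $g\cap V_0$ meets them. Finally, the family $\langle O_{\xi,\rho}\rangle$ belongs to $V_0$. ∎

**Lemma 3.3 (Capping).** Let $\mathcal X$ have limit height $\beta$. Suppose that $|Z|\le\kappa$, that $f_\xi:Z\to\kappa$ for $\xi<\beta$, and that $Q(\mathcal X)$ forces:

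> there is a $V$-measure on $Z$ containing $f_\xi^{-1}\{\dot y(\xi)\}$ for every $\xi<\beta$.

Then $\mathcal X$ can be capped.

*Proof.* Let $\dot D$ name such a $V$-measure. Let $X_\beta$ be a disjoint copy of $Z$, with labels $t_z(\xi)=f_\xi(z)$. For $x\in X$, put
$$\mathfrak m_\beta(x)=\{A\subseteq Z:\exists O\ \ (x,O)\Vdash\check A\in\dot D\}.$$
Any fewer than $\kappa$ conditions with first coordinate $x$ have a common direct extension. Together with Lemma 3.2(a), this shows that $\mathfrak m_\beta(x)$ is a measure.

If $O$ witnesses $A\in\mathfrak m_\beta(x)$, then it witnesses $A\in\mathfrak m_\beta(w)$ for every $w\in O$. This gives the forward implication of (T1) for $\varepsilon=\beta$. The converse follows by taking complements. The set $O_{\xi,t_x(\xi)}$ witnesses (T2). ∎

**Lemma 3.4.** Let $\lambda>\kappa$ be regular, and suppose that every tower of limit height less than $\lambda$ can be capped. Then every sequence from $\mathfrak U$ of length at most $\lambda$ is the sequence of marginals of a system. Moreover, the RK order is $\lambda$-directed.

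*Proof.* It suffices to consider a sequence $\langle U_\xi:\xi<\lambda\rangle$. We build a tower of height $\lambda$, capping at limit levels.

Given $X_\gamma$, let $X_{\gamma+1}$ be a copy of $X_\gamma\times\kappa$, with $t_{(x,\nu)}=t_x{}^\frown\langle\nu\rangle$. For $x\in X_\gamma$, let $\mathfrak m_{\gamma+1}(x)$ be the image of $U_\gamma$ under $\nu\mapsto(x,\nu)$. For $x$ of lower level, define $\mathfrak m_{\gamma+1}(x)$ by (T1) with intermediate level $\gamma$. The remaining instances of (T1) and (T2) follow from their instances at level $\gamma$.

For $a\in[\lambda]^{<\kappa}$, choose $0<\gamma<\lambda$ with $a\subseteq\gamma$. Let $W_a$ be the image of $\mathfrak m_\gamma(x_0)$ under $x\mapsto t_x{\restriction}a$. By (T1), (T2) and $\kappa$-completeness, $W_a$ does not depend on $\gamma$. Hence these measures cohere.

Computing at level $\xi+1$ shows that the $\xi$-th marginal is $U_\xi$. Since $U_\xi$ contains all tails of $\kappa$, it also shows that $W_{\{\zeta,\xi\}}$ concentrates on increasing functions for $\zeta<\xi$. By $\kappa$-completeness, so does every $W_a$.

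Finally, $\mathfrak m_\gamma(x_0)$ lives on a set of size at most $\kappa$ and projects to every $U_\xi$ with $\xi<\gamma$. This proves directedness. ∎

## 4. Measures from Prikry-type iterations

We use Gitik's Easton-support iteration. A condition is a function $p$ on an Easton set of stages, with $p{\restriction}\alpha\Vdash p(\alpha)\in\dot Q_\alpha$. We have $p\le q$ if $\operatorname{dom}p\supseteq\operatorname{dom}q$ and $p{\restriction}\alpha\Vdash p(\alpha)\le q(\alpha)$ for all $\alpha\in\operatorname{dom}q$, with $\le^*$ forced for all but finitely many of these $\alpha$. If there are no exceptions, then $p\le^*q$.

Call such an iteration $P=P_\kappa$ *suitable* if it is trivial outside a set of *active* stages, and for every active $\alpha$:

- $\alpha$ is Mahlo, and $P_\beta\in V_\alpha$ for all $\beta<\alpha$;
- $\dot Q_\alpha\in V_\kappa$ is forced to be $\alpha$-Prikry.

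**Fact 4.1** (Gitik; see [G86, §1], [G10, §6] and [GS]). A suitable iteration $P$ is contained in $V_\kappa$, is $\kappa$-cc, and preserves the inaccessibility of $\kappa$. For $\alpha<\kappa$, it factors as $P_\alpha*\dot Q_\alpha*\dot T$. The tail $\dot T$ is forced to be $\chi$-Prikry, where $\chi$ is the least active stage above $\alpha$.

For the rest of this section, assume that $2^\kappa=\kappa^+$ and that $P$ is suitable. Let $j:V\to M$ be an embedding such that $\kappa$ is active in $j(P)$. Write
$$j(P)=P*\dot S*\dot T,$$
and let $\chi$ be the next active stage. Assume also:

**(†)** For some $A\in M$ with $|A|^M<\chi$, every element of $M$ has the form $j(f)(a)$ with $\operatorname{dom}f=V_\kappa$ and $a\in A$.

Let $G$ be $P$-generic over $V$. Let $s$ be $S$-generic over $M[G]$, lying in a generic extension $V'$ of $V[G]$. Put $N=M[G][s]$. In this section $\kappa^+$ means $(\kappa^+)^V$.

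**Lemma 4.2.** In $V'$ there is a $\le^*$-decreasing sequence $\langle\tau_i:i<\kappa^+\rangle$ in $T$ that meets every $\le^*$-dense open subset of $T$ in $N$.

*Proof.* Each such set has a name in $M$ that is contained in $V_{j(\kappa)}^M$ and is forced to be $\le^*$-dense open. This name is $j(f)(a)$ for some $f:V_\kappa\to V_{\kappa+1}$ and $a\in A$. List these functions as $\langle f_i:i<\kappa^+\rangle$.

In $V$, recursively choose $P*\dot S$-names $\dot\tau_i\in M$. We require $\dot\tau_i$ to be forced to directly extend all earlier terms, and to lie in every $j(f_i)(a)$, $a\in A$, that is forced to be $\le^*$-dense open. This is possible by $\chi$-closure: the sequence of earlier names belongs to $M$, and there are fewer than $\chi$ requirements. Now evaluate the names by $G*s$. ∎

For $Y=\dot Y^G\in V[G]$, write $j(Y)$ for the $T$-name in $N$ obtained from $j(\dot Y)$ and $G*s$. Since $j(p)=p$ for $p\in G$, we have
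$$V[G]\models\varphi(Y_1,\dots,Y_n)\quad\Longrightarrow\quad \Vdash^N_T\varphi(j(Y_1),\dots,j(Y_n)).\tag{1}$$
In particular, the choice of $\dot Y$ does not matter.

Suppose that $Z\in V[G]$, $z\in N$, and $T$ forces $z\in j(Z)$. Define
$$E(z)=\{Y\in\mathcal P(Z)^{V[G]}:\exists i\ \ \tau_i\Vdash z\in j(Y)\}.$$

**Lemma 4.3.** $E(z)$ is a $V[G]$-measure on $Z$. If $\pi:Z\to Z'$ belongs to $V[G]$, $z'\in N$, and $T$ forces $j(\pi)(z)=z'$, then $\pi$ projects $E(z)$ to $E(z')$.

*Proof.* Everything except completeness follows from (1), the Prikry property and Lemma 4.2.

Let $\langle Y_\iota:\iota<\rho\rangle\in V[G]$ be a sequence from $E(z)$ with $\rho<\kappa$. The conditions deciding all the statements $z\in j(Y_\iota)$ form a $\le^*$-dense open set in $N$. Some $\tau_i$ belongs to it, and it must decide them all positively. So $\tau_i$ forces $z\in j(\bigcap_\iota Y_\iota)$. ∎

**Lemma 4.4.** Let $e\in M[G]$ be an injection from $\beta$ into $\kappa^+$. In $V[G]$ there are a set $Z$ of size $\kappa$ and a sequence of functions $f_\xi:Z\to\kappa$ ($\xi<\beta$), independent of $s$, with the following property. For every $y:\beta\to\kappa$ in $N$, some $V[G]$-measure in $V'$ contains all the sets $f_\xi^{-1}\{y(\xi)\}$.

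*Proof.* In $V$, fix canonical functions $h_\iota:\kappa\to\kappa$ for $\iota<\kappa^+$, so that $j(h_\iota)(\kappa)=\iota$. Let $Z$ consist of the pairs $(\alpha,w)$, where $\alpha<\kappa$ and $w$ is a partial function from $\kappa$ to $\kappa$ of size less than $\kappa$. Put
$$f_\xi(\alpha,w)=w(h_{e(\xi)}(\alpha)),$$
with value $0$ if this is undefined.

Let $z=(\kappa,y\circ e^{-1})$. Then $T$ forces $z\in j(Z)$ and $j(f_\xi)(z)=y(\xi)$. So $E(z)$ is as required. ∎

## 5. The upper bound in Theorem B

Habič and Honzík [HH, §2] show that if $o(\kappa)=\kappa^{++}$, then there is a transitive model of ZFC + GCH satisfying:

**(LCP)** Every subset of $\kappa^+$ belongs to $\operatorname{Ult}(V,U)$ for some normal measure $U$ on $\kappa$.

**Proposition 5.1.** Assume GCH and (LCP). In some generic extension, $\kappa$ is measurable, $2^\kappa=\kappa^+$, $\kappa$ has the $\kappa^{++}$-GP, and the RK order is $\kappa^{++}$-directed.

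*Proof.* Make every Mahlo $\alpha<\kappa$ active. Let $Q_\alpha$ be the lottery sum of all $\alpha$-Prikry forcings whose underlying set is an ordinal at most $2^{\alpha^+}$. That is, take their disjoint union and add a top element, of which every condition is a direct extension. This sum is $\alpha$-Prikry, and the resulting iteration $P$ is suitable.

Let $G$ be generic. Cardinals and GCH at and above $\kappa$ are preserved. Every normal ultrapower of $V$ satisfies (†) with $A=\{\kappa\}$. Choosing the trivial summand at stage $\kappa$ gives a measure $E(\kappa)\in V[G]$, so $\kappa$ remains measurable.

In $V[G]$, let $\mathcal X$ be a tower of limit height $\beta<\kappa^{++}$. We may assume that $X_\gamma\subseteq\{\gamma\}\times\kappa$. Fix an injection $e:\beta\to\kappa^+$.

The pair $(\mathcal X,e)$ belongs to $H(\kappa^{++})$, so it is coded by a subset of $\kappa^+$. A nice $P$-name for that subset is itself coded by a subset of $\kappa^+$ in $V$. By (LCP), there is a normal ultrapower $j:V\to M$ with $(\mathcal X,e)\in M[G]$. Also, $M[G]$ contains all subsets of $\kappa$ in $V[G]$.

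A copy of $Q(\mathcal X)^{M[G]}$ is therefore a summand at stage $\kappa$ of $j(P)$. By Lemma 3.2(b), any $Q(\mathcal X)$-generic $g$ over $V[G]$ induces an $S$-generic $s$ over $M[G]$, with $\dot y^g\in M[G][s]$. Lemma 4.4 now verifies the hypothesis of Lemma 3.3 in $V[G]$. So $\mathcal X$ can be capped.

Apply Lemma 3.4 with $\lambda=\kappa^{++}$, and then Lemma 2.1. ∎

## 6. Proof of Theorem A

### 6.1. The preparation

Assume GCH and let $\kappa$ be strong. By [GS], there is a Laver function $\ell:\kappa\to V_\kappa$. This means that for all $x$ and $\lambda$ there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\lambda$, $V_\lambda\subseteq M$ and $j(\ell)(\kappa)=x$.

Declare $\alpha<\kappa$ active if $\alpha$ is Mahlo, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)=(\dot Q,\gamma)$, where $\gamma$ is an ordinal and $\dot Q$ is a $P_\alpha$-name for an $\alpha$-Prikry forcing. In that case put $\dot Q_\alpha=\dot Q$. This defines a suitable iteration $P$. Let $G$ be generic. Then $V[G]$ satisfies GCH at and above $\kappa$.

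**(★)** Let $S\in V[G]$ be $\kappa$-Prikry. For every sufficiently large $\lambda=\beth_\lambda$ of cofinality greater than $\kappa$, there is $j:V\to M$ as in Section 4 whose stage-$\kappa$ forcing is $S$, with $V_\lambda\subseteq M$ and $\lambda<\chi$.

To see this, choose a name $\dot S$ for $S$ that is forced to be $\kappa$-Prikry. Take $j$ with $V_\lambda\subseteq M$ and $j(\ell)(\kappa)=(\dot S,\lambda)$. Replace $M$ by the transitive collapse of
$$\{j(f)(a):\operatorname{dom}f=V_\kappa,\ a\in V_\lambda\}.$$
The collapse fixes $V_\lambda\cup\{\lambda\}$ pointwise. The resulting model is closed under $\kappa$-sequences, because $\operatorname{cf}\lambda>\kappa$. Since $\lambda$ is large, $M$ agrees that $\dot S$ names a $\kappa$-Prikry forcing, so $\kappa$ is active. The next active stage is closed under $j(\ell)$, so it exceeds $\lambda$. Thus (†) holds with $A=V_\lambda$.

We will apply (★) to forcings $S_0*\dot Q$, where $S_0$ is $\kappa$-closed and $\dot Q$ is forced to be $\kappa$-Prikry. Put $(e',\dot q')\le^*(e,\dot q)$ if $e'\le e$ and $e'\Vdash\dot q'\le^*\dot q$. This order is $\kappa$-closed. To decide a statement, first choose a name for a direct extension of $\dot q$ deciding it, and then extend $e$ to determine the decision. So $S_0*\dot Q$ is $\kappa$-Prikry.

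**Lemma 6.1.** If $R\in V[G]$ is $\kappa^+$-closed and $r$ is $R$-generic, then $\kappa$ is strong in $V^*=V[G][r]$.

*Proof.* Apply (★) to $S=R$, with $s=r$. The set $V^*_\lambda$ is contained in $N$ and is closed under $\kappa$-sequences in $V^*$. Put $Z=V^*_\kappa$. Since $R$ adds no $\kappa$-sequences, each $E(a)$, for $a\in V^*_\lambda$, is a measure on $Z$ in $V^*$.

These measures cohere by Lemma 4.3. Form their extender ultrapower $j^*:V^*\to M^*$. Its elements are classes $[f,a]$ with $\operatorname{dom}f=Z$, and
$$[f,a]\in[f',b]\iff\{(x,x'):f(x)\in f'(x')\}\in E((a,b)).$$
Equality is defined in the same way. Any $\kappa$ many indices $a$ can be combined into one. Hence $M^*$ is well-founded and closed under $\kappa$-sequences. Also, $j^*$ is the identity below $\kappa$.

We show by $\in$-induction that $[\mathrm{id},b]=b$ for $b\in V^*_\lambda$. Clearly $c\in b$ implies $[\mathrm{id},c]\in[\mathrm{id},b]$.

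Conversely, suppose that $[f,a]\in[\mathrm{id},b]$. We may assume that $f:Z\to Z$, so $f\in V[G]$. Some $\tau_i$ forces $j(f)(a)\in b$. Since $|b|^N<\chi$, a later $\tau_{i'}$ decides all the statements $j(f)(a)=c$ for $c\in b$. It must force one of them, and then $[f,a]=[\mathrm{id},c]$.

So $V^*_\lambda\subseteq M^*$ and $j^*(\kappa)\ge\lambda$. This holds for arbitrarily large $\lambda$. ∎

### 6.2. The final model

Work in $V[G]$, where $\kappa$ is measurable by Lemma 6.1. Put $\theta=\kappa^{++}$. Let $C$ be the Cohen forcing of partial functions from $\theta\times\kappa$ to $\kappa$ of size less than $\kappa$. Let $B$ be its Boolean completion. Fix $U_*\in\mathfrak U$ and put
$$R=j_{U_*}(C).$$

The forcing $R$ has size $\theta$. It is $\kappa^+$-closed, because the ultrapower is closed under $\kappa$-sequences.

It is also $\kappa^{++}$-cc. Indeed, represent $\kappa^{++}$ many conditions by functions $f:\kappa\to C$. Each function mentions at most $\kappa$ coordinates in $\theta$. By GCH, we may assume that these sets of coordinates form a $\Delta$-system and that the functions have the same pointwise restriction to the root. Any two of the functions are then pointwise compatible.

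Let $r$ be $R$-generic. **The final model is $V^*=V[G][r]$.** By the closure, the chain condition and a count of nice names, cardinals and GCH at and above $\kappa$ are preserved. In particular $|\mathfrak U|\le\theta$ in $V^*$. Lemma 6.1 gives Theorem A(1).

For A(3), let $\mathcal X\in V^*$ be a tower of limit height $\beta<\kappa^{++}$. Fix an injection $e:\beta\to\kappa^+$ in $V[G]$. Apply (★) to $R*\dot Q(\mathcal X)$, with $\lambda$ so large that $e\in M[G]$ and $\mathcal X\in M[G][r]$. A $V[G]$-measure on a set of size $\kappa$ is a $V^*$-measure. So Lemmas 4.4 and 3.3 show that $\mathcal X$ can be capped in $V^*$. Lemma 3.4 gives A(3).

The reason for forcing with $R$ is the following.

**Lemma 6.2.** In $V^*$, $B$ is still the completion of $C$, and it carries a $\kappa$-complete ultrafilter $u$.

*Proof.* The forcing $C$ is unchanged and is $\kappa^+$-cc in $V^*$. So all its antichains belong to $V[G]$, and its completion is unchanged.

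The filter $r$ generates an ultrafilter on $j_{U_*}(B)$ that is generic over $\operatorname{Ult}(V[G],U_*)$. Let $u$ be its preimage under $j_{U_*}$. Every sequence from $B$ of length less than $\kappa$ belongs to $V[G]$, and $j_{U_*}$ preserves its meet. So $u$ is $\kappa$-complete. ∎

### 6.3. An auxiliary Cohen extension

Let $H:\theta\times\kappa\to\kappa$ be $C$-generic over $V^*$, and put $V^{**}=V^*[H]$.

Let $I=([\theta]^\kappa)^V$. This directed set is cofinal in $([\theta]^{\le\kappa})^{V^*}$. For $d\in I$, let $C_d$ consist of the conditions with domain contained in $d\times\kappa$, and let $B_d\subseteq B$ be its completion. Note that $|C_d|=\kappa$. We abbreviate $p{\restriction}(d\times\kappa)$ to $p{\restriction}d$.

A *guide* is a family $\langle E_d:d\in I\rangle$, lying in $V^{**}$ or in a generic extension of it, such that $E_d$ is a $V^*$-measure on $\kappa\times C_d$ and:

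**(G1)** if $d\subseteq d'$, then $(\nu,p)\mapsto(\nu,p{\restriction}d)$ projects $E_{d'}$ to $E_d$;

**(G2)** if $q\in C_d$ and $q\subseteq H$, then $\{(\nu,p):q\subseteq p\}\in E_d$.

Say that a sequence $\vec b=\langle b_\nu:\nu<\kappa\rangle\in V^*$ from $B$ *represents* the set of those $\nu$ for which $b_\nu$ lies in the generic filter given by $H$. By the chain condition, every subset of $\kappa$ in $V^{**}$ is represented by a sequence from some $B_d$.

**Lemma 6.3.** From a guide one can define a $V^{**}$-measure $D$ on $\kappa$ with the following property. If a sequence $\vec b$ from $B_d$ represents $A$, and $\{(\nu,p):p\le b_\nu\}\in E_d$, then $A\in D$.

*Proof.* For $p\in C$, let $H[p]$ be the result of overwriting $H$ by $p$. This is again generic, being the image of $H$ under an automorphism of $C$ in $V^*$. Thus, in $V^*$, the map
$$h_p(b)=[\![\,b\text{ lies in the filter given by }\dot H[p]\,]\!]$$
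is a complete homomorphism from $B$ to $B$.

Put $u_p=h_p^{-1}[u]$. This is a $\kappa$-complete ultrafilter containing $p$. Since $H[p]$ and $H[p{\restriction}d]$ agree on $d\times\kappa$,
$$u_p\cap B_d=u_{p\restriction d}\cap B_d.\tag{2}$$

For $\vec b$ from $B_d$, define in $V^*$
$$Y_d(\vec b)=\{(\nu,p)\in\kappa\times C_d:b_\nu\in u_p\}.$$
If $\vec b$ represents $A$, put $A\in D$ exactly when $Y_d(\vec b)\in E_d$.

By (2) and (G1), this does not depend on $d$. Suppose that $\vec b$ and $\vec c$ represent the same set. Some condition $q\subseteq H$ forces this, so $q\wedge b_\nu=q\wedge c_\nu$ for all $\nu$. For large $d$, the sets $Y_d(\vec b)$ and $Y_d(\vec c)$ then agree on $\{(\nu,p):q\subseteq p\}$. By (G2), $D$ is well defined.

The map $Y_d$ commutes with complements and with pointwise meets of length less than $\kappa$. Any sequence in $V^{**}$ of fewer than $\kappa$ subsets of $\kappa$ has a sequence of representatives in $V^*$, all from one $B_d$. So $D$ is a $V^{**}$-measure. The last assertion holds because $p\in u_p$. ∎

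**Lemma 6.4.** In $V^{**}$:

(a) every tower of limit height less than $\theta^+$ can be capped;

(b) every $U\in\mathfrak U^{V^*}$ extends to a measure.

*Proof.* (a) Let $\mathcal X$ have limit height $\beta<\theta^+$. Fix an injection $e:\beta\to\theta$, and put $f_\xi(\nu)=H(e(\xi),\nu)$. We verify the hypothesis of Lemma 3.3 for $Z=\kappa$ and these functions.

Apply (★) to $S=(R\times C)*\dot Q(\mathcal X)$, with $\lambda$ so large that $\mathcal X,e\in M[G][r][H]$. Let $g$ be $Q(\mathcal X)$-generic over $V^{**}$, and put $s=(r\times H)*g$. Then $y=\dot y^g$ belongs to $N=M[G][s]$. Define $y':\theta\to\kappa$ by $y'(e(\xi))=y(\xi)$, with value $0$ elsewhere.

For $d\in I$, define $p_d$ on $j[d]\times(\kappa+1)$ by
$$p_d(j(\zeta),\nu)=H(\zeta,\nu)\quad(\nu<\kappa),\qquad p_d(j(\zeta),\kappa)=y'(\zeta).$$
Since $j{\restriction}d\in M$, we have $p_d\in N$. Its size is less than $j(\kappa)$, so $T$ forces $p_d\in j(C_d)$.

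Let $E_d=E((\kappa,p_d))$. This is a $V[G]$-measure on $\kappa\times C_d$, and hence a $V^*$-measure.

For $d\subseteq d'$ we have $p_{d'}{\restriction}j(d)=p_d$, so Lemma 4.3 gives (G1). Suppose that $q\in C_d$ and $q\subseteq H$. Since $|q|<\kappa$, $j(q)$ is forced to be the pointwise image of $q$, which is contained in $p_d$. This gives (G2).

So we have a guide. Let $D\in V^{**}[g]$ be given by Lemma 6.3. If $e(\xi)\in d$, the definition of $p_d$ gives
$$\{(\nu,p):p(e(\xi),\nu)=y(\xi)\}\in E_d.$$
The set $f_\xi^{-1}\{y(\xi)\}$ is represented by the one-point conditions $b_\nu=\{((e(\xi),\nu),y(\xi))\}$. It therefore belongs to $D$, as required.

(b) Repeat the construction with $S=R\times C$ and $y'=0$. This gives a guide $\langle E_d\rangle$ in $V^{**}$ itself. For $Y\subseteq\kappa\times C_d$ in $V^*$, put
$$Y\in E'_d\iff\big\{(\nu',p):\{\nu:(\nu,p)\in Y\}\in U\big\}\in E_d.$$
Each $E'_d$ is a $V^*$-measure, and (G1) and (G2) are inherited. So $\langle E'_d\rangle$ is a guide in $V^{**}$, and it yields a measure $D\in V^{**}$.

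Represent $A\in U$ by $b_\nu=1$ for $\nu\in A$ and $b_\nu=0$ otherwise. Since $A\times C_d\in E'_d$, we get $A\in D$. ∎

### 6.4. Returning to the final model

Work in $V^*$. Put $\delta=\theta\cdot\kappa$, and let $\langle U_\xi:\xi<\delta\rangle$ be a sequence from $\mathfrak U$. By Lemma 6.4, and Lemma 3.4 with $\lambda=\theta^+$, the forcing $C$ forces that there is a $\delta$-system whose $\xi$-th marginal extends $U_\xi$ for every $\xi$. Let $\langle\dot W_a\rangle$ name such a system.

Since $C$ is $\kappa$-closed, it changes neither $[\delta]^{<\kappa}$ nor ${}^a\kappa$ for $a\in[\delta]^{<\kappa}$. So the map $Y\mapsto[\![\check Y\in\dot W_a]\!]$ is a $\kappa$-complete Boolean homomorphism from $\mathcal P({}^a\kappa)$ to $B$. Therefore
$$W_a=\{Y\subseteq{}^a\kappa:[\![\check Y\in\dot W_a]\!]\in u\}$$
is a measure in $V^*$.

Coherence, concentration on increasing functions, and the inclusion of $U_\xi$ in the $\xi$-th marginal all have Boolean value $1$. Hence $\langle W_a\rangle$ is a $\delta$-system with marginals $U_\xi$.

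By Lemma 2.1, $\kappa$ has the $(\theta\cdot\kappa)$-GP in $V^*$. There $\kappa$ is strong, hence tall, and $|\mathfrak U|\le\theta$. Lemma 2.2 gives A(2).

The equiconsistency follows from the lower bound recalled in Section 1 and the standard fact that GCH is relatively consistent with a strong cardinal. This proves Theorem A. ∎

## 7. Lower bounds

Assume that no inner model satisfies $\exists\alpha\,(o(\alpha)=\alpha^{++})$. Let $K$ be Mitchell's core model, with coherent sequence $\langle\mathcal U(\nu,\xi):\xi<o(\nu)\rangle$. From now on $o(\nu)$ is computed in $K$, so $o(\nu)<(\nu^{++})^K$. We use the following standard facts [M84, M10].

**(K1)** All linear iterates of $K$ are well-founded. For every embedding $j:V\to M$, the restriction $j{\restriction}K:K\to K^M$ is an iteration by measures on the sequence, with strictly increasing critical points.

**(K2)** If $F$ is a weakly amenable normal $K$-ultrafilter and $\operatorname{Ult}(K,F)$ is well-founded, then $F\in K$.

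### 7.1. Main points

Fix an embedding $j:V\to M$. Denote the models and maps of the iteration by $K_\alpha$ and $i_{\alpha\beta}$. Put $i_\alpha=i_{0\alpha}$, and let $i_{\alpha\infty}$ be the map into $K^M$. The measure used at stage $\alpha$ is
$$F_\alpha=\mathcal U^{K_\alpha}(\mu_\alpha,\zeta_\alpha).$$
Every element of $K_\alpha$ has the form $i_\alpha(f)(\vec\mu)$, where $f\in K$ and $\vec\mu$ is a finite sequence of earlier critical points.

For $\xi\le o(\nu)$, say that a set $Y$ is *large at* $(\nu,\xi)$ if either $\xi<o(\nu)$ and $Y\cap\nu\in\mathcal U(\nu,\xi)$, or $\xi=o(\nu)$ and $\nu\in Y$.

By coherence, $o^{K^M}(\mu_\alpha)=\zeta_\alpha$. Moreover, for $\xi\le\zeta_\alpha$ and $Y\in\mathcal P(\mu_\alpha)\cap K_\alpha$,
$$Y\in\mathcal U^{K_\alpha}(\mu_\alpha,\xi)\iff K^M\models\text{“$i_{\alpha\infty}(Y)$ is large at $(\mu_\alpha,\xi)$”}.\tag{3}$$

Call $\eta$ a *main point* if $\eta=\mu_\alpha=i_\alpha(\kappa)$ for some $\alpha$.

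**Lemma 7.1.** The main points are exactly the ordinals that belong to $j(C)$ for every club $C\subseteq\kappa$ in $K$.

*Proof.* Main points have this property by the normality of $F_\alpha$. Conversely, suppose that $\eta$ has it. Then $\eta<j(\kappa)$, and $\eta$ is closed under $j(f)$ for every $f:\kappa^n\to\kappa$ in $K$.

Let $\alpha$ be the first stage with $\mu_\alpha\ge\eta$, or the final stage if there is none. For $\beta<\alpha$ we have $\mu_\beta\le i_\beta(\kappa)$, since otherwise $j(\kappa)=i_\beta(\kappa)<\eta$. So every $\gamma<i_\alpha(\kappa)$ has the form $i_\alpha(f)(\vec\mu)$ with $f:\kappa^n\to\kappa$ and $\vec\mu$ below $\eta$. Then
$$\gamma\le i_{\alpha\infty}(\gamma)=j(f)(\vec\mu)<\eta.$$
Thus $i_\alpha(\kappa)\le\eta<j(\kappa)$. The rest of the iteration must move $i_\alpha(\kappa)$, so $\eta\le\mu_\alpha\le i_\alpha(\kappa)\le\eta$. ∎

**Lemma 7.2.** Let $\eta_n=\mu_{\alpha_n}$, for $n<\omega$, be strictly increasing main points. Their supremum is a main point $\eta=\mu_\alpha$, and $i_{\alpha_n\alpha}(\zeta_{\alpha_n})<\zeta_\alpha$ for all but finitely many $n$.

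*Proof.* The closure of $M$ gives $\eta<j(\kappa)$. So $\eta$ is a main point by Lemma 7.1, and $\alpha=\sup_n\alpha_n$.

Suppose that the conclusion fails. After passing to a subsequence, we have $\zeta_\alpha=i_{\alpha_n\alpha}(\xi_n)$ with $\xi_n\le\zeta_{\alpha_n}$ for every $n$.

The models $K_\alpha$ and $K^M$ have the same subsets of $\eta$. Each such set $Y$ is $i_{\alpha_n\alpha}(Y_n)$ for all large $n$. For these $n$, elementarity and (3) give
$$Y\in F_\alpha\iff Y_n\in\mathcal U^{K_{\alpha_n}}(\eta_n,\xi_n)\iff K^M\models\text{“$Y$ is large at $(\eta_n,\xi_n)$”}.$$
The sequence $\langle(\eta_n,\xi_n):n<\omega\rangle$ belongs to $M$. Hence $F_\alpha\in M$.

We check that $\operatorname{Ult}(K^M,F_\alpha)$ is well-founded. Copy the iteration from $K_\alpha$ to $K^M$ along $\pi=i_{\alpha,\alpha+1}$. This gives an iteration $i':K_{\alpha+1}\to K'$ and an elementary $\pi':K^M\to K'$ such that
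$$\pi'\circ i_{\alpha\infty}=i'\circ\pi,\qquad \pi'(\eta)=\pi(\eta)=\operatorname{crit}(i').$$
For $Y\subseteq\eta$ in $K_\alpha$ we have $Y=i_{\alpha\infty}(Y)\cap\eta$, and therefore $\pi'(Y)=\pi(Y)$. So $[f]\mapsto\pi'(f)(\eta)$ embeds $\operatorname{Ult}(K^M,F_\alpha)$ into $K'$, which is well-founded by (K1).

By (K2) in $M$, we get $F_\alpha\in K^M$. Then $F_\alpha\in K_{\alpha+1}=\operatorname{Ult}(K_\alpha,F_\alpha)$, which is impossible. ∎

**Lemma 7.3.** Let $\eta=\mu_\alpha$ be a main point, $\rho<\eta$ and $\xi\le\zeta_\alpha$. Let $f:\kappa\to o(\kappa)$ belong to $K$. Suppose that $j(L)(\rho)$ is large at $(\eta,\xi)$ whenever $L\in K$ and $L(x)\in\mathcal U(\kappa,f(x))$ for all $x<\kappa$. Then $\xi=i_\alpha(f)(\rho)$.

*Proof.* Let $Y\in\mathcal U^{K_\alpha}(\eta,i_\alpha(f)(\rho))$. Write $Y=i_\alpha(\Phi)(\rho,\vec\mu)$ with $\vec\mu$ below $\eta$. We may assume that $\Phi(x,\vec v)\in\mathcal U(\kappa,f(x))$ for all arguments. Put
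$$L(x)=\{\nu<\kappa:\nu\in\Phi(x,\vec v)\text{ for all }\vec v\text{ below }\nu\}.$$
By normality, $L(x)\in\mathcal U(\kappa,f(x))$. The hypothesis and (3) give $i_\alpha(L)(\rho)\in\mathcal U^{K_\alpha}(\eta,\xi)$.

A tail of $i_\alpha(L)(\rho)$ is contained in $Y$, so $Y\in\mathcal U^{K_\alpha}(\eta,\xi)$. Thus the two measures are equal, and so are their indices. ∎

### 7.2. The least unreflected index

Call $\xi<o(\kappa)$ *reflected* if, in $V$, there is a measure $D_\xi$ on
$$\{(\nu,\zeta):\nu<\kappa\text{ is inaccessible in }K,\ \zeta\le o(\nu)\}$$
such that each member of $\mathcal U(\kappa,\xi)$ is large at $D_\xi$-almost every pair. Such a measure concentrates on $\nu\in C$ for every club $C\in K$. By Lemma 7.1, the first coordinate of any seed for $D_\xi$ is a main point.

We have the following criterion.

**(‡)** If some embedding has a main point $\mu_\alpha$ with $i_\alpha(\xi)\le\zeta_\alpha$, then $\xi$ is reflected.

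Indeed, $\xi<o(\kappa)$ because $\zeta_\alpha<i_\alpha(o(\kappa))$. By (3), the measure derived from the seed $(\mu_\alpha,i_\alpha(\xi))$ is a witness.

Let $\sigma\le o(\kappa)$ be the least ordinal that is not reflected. By (‡), $\sigma>0$. Fix a witness $D_\xi$ for each $\xi<\sigma$. We give successor ordinals cofinality $1$.

**Lemma 7.4.** If $\kappa$ has the $\omega$-GP, then $\operatorname{cf}^K(\sigma)\ne\kappa$.

*Proof.* Suppose that $f:\kappa\to\sigma$ is increasing, cofinal and in $K$. Fix $U\in\mathfrak U$. Define a measure $D$ on triples by
$$Y\in D\iff\big\{x:\{(\nu,\zeta):(x,\nu,\zeta)\in Y\}\in D_{f(x)}\big\}\in U.$$
Each finite tensor power of $D$ lives on a set of size $\kappa$ and concentrates on sequences with $x_0<\nu_0<x_1<\nu_1<\cdots$. By the $\omega$-GP, one embedding $j$ has seeds for all these powers.

Recursively choose seeds $(\rho_n,\eta_n,\xi_n)$ for $D$, with $\rho_n>\eta_{n-1}$ when $n>0$, and with $\eta_n$ least possible. By induction, $\eta_n$ is at most the $\nu_n$-coordinate of any seed for a tensor power of length greater than $n$. So the recursion never stops.

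Each $\eta_n$ is a main point $\mu_{\alpha_n}$. By Lemma 7.3,
$$i_{\alpha_n}(f)(\rho_n)=\xi_n\le\zeta_{\alpha_n}.$$
Let $\mu_\alpha=\sup_n\eta_n=\sup_n\rho_n$. Lemma 7.2 gives $i_\alpha(f)(\rho_n)<\zeta_\alpha$ for all large $n$. These ordinals are cofinal in $i_\alpha(\sigma)$, because the $\rho_n$ are cofinal in $i_\alpha(\kappa)$. So $i_\alpha(\sigma)\le\zeta_\alpha$, and $\sigma$ is reflected by (‡). This is a contradiction. ∎

**Lemma 7.5.** If $\lambda$ is an infinite cardinal and $\kappa$ has the $(\lambda\cdot\omega)$-GP, then $\operatorname{cf}^V(\sigma)>\lambda$.

*Proof.* Suppose that $A\subseteq\sigma$ is cofinal and has size at most $\lambda$. Code each pair $(\nu,\zeta)$ by $\nu+\zeta$. This coding is injective, since $\nu$ is the largest $K$-inaccessible that is at most $\nu+\zeta$. It turns each $D_\xi$ into a member of $\mathfrak U$, and increasing codes have nondecreasing first coordinates.

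Glue $\omega$ consecutive blocks of length $\lambda$, each listing all the $D_\xi$ with $\xi\in A$. For $\xi\in A$, choose a seed for $D_\xi$ from block $n$. By Lemma 7.3, applied to a constant function, it has the form
$$(\mu_{\alpha_n},i_{\alpha_n}(\xi)),$$
where $\mu_{\alpha_n}$ is a main point and $i_{\alpha_n}(\xi)\le\zeta_{\alpha_n}$. The first coordinate determines the second, so the $\mu_{\alpha_n}$ are strictly increasing. By the order of the blocks, their supremum $\mu_\alpha$ does not depend on $\xi$. Lemma 7.2 now gives
$$i_\alpha(\xi)<\zeta_\alpha\qquad\text{for all }\xi\in A.$$

We claim that $i_\alpha(\sigma)=\sup_{\xi<\sigma}(i_\alpha(\xi)+1)$. This is clear if $\operatorname{cf}^K(\sigma)<\kappa$. Otherwise $\operatorname{cf}^K(\sigma)>\kappa$, by Lemma 7.4. Every ordinal below $i_\alpha(\sigma)$ is represented by a function from some $\kappa^n$ to $\sigma$ in $K$, and in this case every such function is bounded. This proves the claim.

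So $i_\alpha(\sigma)\le\zeta_\alpha$, and (‡) again gives a contradiction. ∎

**Proof of Theorem C.** We have $\sigma\le o(\kappa)<\kappa^{++}$. So Lemma 7.5 with $\lambda=\kappa^+$ gives (1).

Under the hypothesis of (2), Lemma 7.5 gives $\operatorname{cf}^K(\sigma)\ge\operatorname{cf}^V(\sigma)\ge\kappa$. By Lemma 7.4, $\operatorname{cf}^K(\sigma)\ne\kappa$. Hence $o(\kappa)\ge\sigma\ge(\kappa^+)^K$. ∎

**Proof of Theorem B.** From (1), Section 5 produces a model of (2) and (5). Clearly (2) implies (3), and (5) implies (4). By Lemma 2.3, (4) implies (3). By Theorem C(1), property (3) yields an inner model with a cardinal satisfying (1). ∎
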